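# Optimal prediction sets for i.i.d. data: the exact price of exchangeability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conformal prediction with the inverse-density score, and its fuzzy (e-value) version, is known to be optimal among predictors that are valid for all exchangeable laws. We find the optimum among all predictors that are valid for i.i.d. laws. With $N-1$ observations and a regular design law, the best such prediction set is smaller than the best conformal set by an amount of exact order $N^{-3/2}$, and we identify the constant. For fuzzy sets with a smooth utility the gap has order $N^{-2}$, with an explicit constant. We also find the worst-case excess size over the oracle exactly, for every $N$. It has order $(N\log N)^{-1/2}$, whereas conformal prediction attains only $N^{-1/2}$.

## 1. Setting and previous results

We observe $Z_1,\dots,Z_n$ in a standard Borel space $\mathcal Z$ and predict $Z_N$, where $N=n+1$. Fix a design law $P$ and a size measure $\mu$ with finite density $L=d\mu/dP$. Covariates are covered by taking $\mu=P_X\otimes\nu$, with $\nu$ a measure on the labels. We write $\mathbb E$ and $\mathbb E_R$ for expectation under $P^N$ and $R^N$, and put $Rf=\int f\,dR$ and $L_i=L(Z_i)$.

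Following Koning and van Meer [KvM], a *fuzzy prediction set* is a measurable function $\mathcal E\ge0$ on $\mathcal Z^N$. Its value is
$$\int U(\mathcal E)\,d(P^n\otimes\mu)=\mathbb E[L_NU(\mathcal E)].$$
The utility $U$ is concave, nondecreasing, upper semicontinuous, and finite on $(0,\infty)$. Let
$$V^{\rm ex}\le V^{\rm iid}\le V^{\rm or}$$
be the suprema of the value when $\mathcal E$ must have mean at most 1 under, respectively, every exchangeable law, every i.i.d. law $R^N$, and $P^N$ alone (the oracle).

An *ordinary* randomized prediction set of level $\alpha\in(0,1)$ is described by its exclusion probability $\varphi:\mathcal Z^N\to[0,1]$, which must have mean at most $\alpha$. Its expected size is $\mathbb E[L_N(1-\varphi)]$. Let $S^{\rm ex}\ge S^{\rm iid}\ge S^{\rm or}$ be the infima of the size in the same three classes. If $\mu$ is a probability measure and $U(x)=\min(\alpha x,1)$, then $S=1-V$. Put $\sigma^2=\alpha(1-\alpha)$.

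**Exchangeable validity.** The main optimality result of [KvM, Theorems 5–8 and Corollary 2] identifies the conformal predictors that attain $V^{\rm ex}$ and $S^{\rm ex}$. Tibshirani, Barber and Ramdas [TBR] prove the ordinary-set result by Neyman–Pearson theory; see also Hoff [H]. Li [Li] extends it to weighted exchangeability. The argument goes back to Lehmann and Stein [LS]. It also covers i.i.d. competitors whose coverage is always *exactly* $1-\alpha$, but not those satisfying the usual coverage inequality.

**I.i.d. validity.** Vovk [V1], building on Nouretdinov, V'yugin and Gammerman, shows that an i.i.d.-valid e-predictor can be replaced by an exchangeably valid one at the cost of a factor $e$, in an average sense. In [V2] he shows that inductive conformal predictors are strictly dominated by i.i.d.-valid predictors, and he calls for a closer study of the latter. To my knowledge, neither the order of $S^{\rm ex}-S^{\rm iid}$ or $V^{\rm iid}-V^{\rm ex}$ nor the worst-case value of $S^{\rm iid}-S^{\rm or}$ was known.

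## 2. New results

Let $\xi$ be standard normal and let $B$ be an independent two-sided Brownian motion. Let $\mathcal G$ be the linear span of $\xi$ and the variables $B(t)$. Let $\mathcal K$ be the $L^2$-closure of the cone of finite sums $c+\sum_jw_je^{G_j}$ with $c\in\mathbb R$, $w_j\ge0$ and $G_j\in\mathcal G$. Define the universal constant
$$\kappa=\min_{f\in\mathcal K}\mathbb E\,(B(\xi)-f)^2 .$$
Let $\ell$ be the nonincreasing rearrangement of $L$ under $P$, a function on $(0,1)$.

**Theorem 1 (ordinary sets).** Suppose that $\ell(t)\le Ct^{-q}$ for some $C,q$, and that
$$\ell(\alpha+s)=\lambda-bs+b_2s^2+o(s^2)\quad\text{with } b>0.$$
Then
$$S^{\rm ex}=S^{\rm or}+\frac{b\sigma^2}{2N}+o(N^{-3/2}),\qquad
S^{\rm iid}=S^{\rm or}+\frac{b\sigma^2}{2N}-\frac{\kappa\, b\sigma}{2N^{3/2}}+o(N^{-3/2}).$$
Moreover,
$$\frac1{4\sqrt\pi}\le\kappa\le\frac3{4\sqrt\pi}.$$

The first expansion is routine; the second is new. It shows that no i.i.d.-valid method improves the $1/N$ term of conformal prediction. It also shows that conformal prediction needs $(\kappa/\sigma+o(1))\sqrt N$ extra observations to match the i.i.d. optimum, for every such $P$ and $\mu$.

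The growth condition on $\ell$ is automatic when $\mu$ is finite. Infinite $\mu$ is allowed, for example Lebesgue measure with Gaussian $P$.

For fuzzy sets we use the following condition. Norms and inner products are those of $L^2(P)$.

**Condition (R).** The measure $\mu$ is a probability measure, $L$ is bounded, and $U(x)=o(x)$ as $x\to\infty$. For some $\lambda>0$ and all $\tau$ near 0, the function $x\mapsto L(z)U(x)-\lambda e^\tau x$ has a maximizer $x_\tau(z)$ that is measurable in $z$, and is bounded and Lipschitz in $\tau$ uniformly in $z$. For some bounded function $\dot x$ and constants $m>0$ and $m_2$,
$$\|x_\tau-x_0-\tau\dot x\|=O(|\tau|^{3/2}),\qquad Px_\tau=1-m\tau+\tfrac12m_2\tau^2+O(|\tau|^3).$$

For a probability measure $\mu$ with bounded $L$, this holds for the logarithm and the strictly concave power utilities. In these cases $x_\tau=(Le^{-\tau}/\lambda)^\gamma$ for some $\gamma>0$. It also holds for their capped versions in [KvM] if $L>0$ and $\log L$ has a Lipschitz density near the point where the cap becomes active.

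**Theorem 2 (fuzzy sets).** Assume (R), and put
$$g=\frac{x_0-1}{m},\qquad h=\frac{\dot x+m}{m}+\frac{m_2}{2m}\,g,\qquad \omega=\|g\|\|h\|-\langle g,h\rangle .$$
Then
$$V^{\rm or}-V^{\rm ex}=\frac{\lambda m\|g\|^2}{2N}+o(N^{-1}),\qquad
V^{\rm iid}-V^{\rm ex}=\frac{\lambda m\,\omega^2}{4N^2}+o(N^{-2}).$$
For $U=\log$ the two leading terms are $\operatorname{Var}_P(L)/(2N)$ and $\operatorname{Var}_P(L)^2/(4N^2)$.

The next result needs no regularity and is exact for every $n$. For $0\le c\le N$ let
$$\gamma_c(k)=\min\{1,(c-k)_+\},\qquad \beta_c(p)=\mathbb E\,\gamma_c(\mathrm{Bin}(n,p)).$$
The function $c\mapsto\max_pp\beta_c(p)$ increases continuously from 0 to 1. Let $c_n$ be the point where it equals $\alpha$, and put
$$\rho^{\rm iid}=\beta_{c_n}(\alpha),\qquad \rho^{\rm ex}=\mathbb E\min\Big\{1,\frac{\mathrm{Bin}(N,\alpha)}{\alpha N}\Big\}.$$

**Theorem 3 (worst case).** Let $\mu$ be a probability measure. Suppose that $U(0)=0$ and that $U$ is constant on $[1/\alpha,\infty)$. Then
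$$V^{\rm iid}\ge\rho^{\rm iid}V^{\rm or},\qquad V^{\rm ex}\ge\rho^{\rm ex}V^{\rm or}.$$
If $|\mathcal Z|\ge2$, both constants are attained. For ordinary sets, with maxima over all probability measures $\mu\ll P$,
$$\max_{P,\mu}(S^{\rm iid}-S^{\rm or})=1-\rho^{\rm iid}\sim\frac1e\sqrt{\frac{1-\alpha}{\alpha\, n\log n}},$$
$$\max_{P,\mu}(S^{\rm ex}-S^{\rm or})=1-\rho^{\rm ex}\sim\sqrt{\frac{1-\alpha}{2\pi\alpha\, n}} .$$

Thus conformal prediction does not attain the optimal worst-case rate among i.i.d.-valid predictors.

Our improved predictors are valid under every i.i.d. law. Like those of [KvM], they are tuned to $P$. The last result shows that the gain needs more information than the ordering of the scores.

**Proposition 4.** Let $\mathcal Z=\mathbb R$, let $P$ be uniform on $[0,1)$, and let $\mu$ be a probability measure with nonincreasing density $\ell$ on $[0,1)$. Consider the images of $(P,\mu)$ under all strictly increasing maps $[0,1)\to\mathbb R$. For every $n$, the conformal set that excludes the lowest ranks minimizes the supremum of the expected size over these images, among all i.i.d.-valid sets.

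## 3. Budgets and multipliers

We treat both kinds of set together. For fuzzy sets put $a_0=1$. For ordinary sets put $a_0=\alpha$ and use the utility $\min(y,1)-1$, so that the value is minus the size. Define the random functions
$$H(a)=\max\Big\{\frac1N\sum_iL_iU(y_i):\ y_i\ge0,\ \frac1N\sum_iy_i\le a\Big\},$$
$$J(u)=\sup_{a\ge0}\{H(a)-u(a-a_0)\}.$$
The function $H$ is concave.

A *budget* is a symmetric function $A\ge0$ of the data with $\mathbb E_RA\le a_0$ for all $R$. A *multiplier* is a finite nonnegative combination of functions $\exp\sum_if(Z_i)$ with $f$ bounded.

The first lemma combines the orbitwise optimization of [KvM], the permutation averaging of [V1], and weak duality.

**Lemma 5.** We have $V^{\rm ex}=\mathbb EH(a_0)$. For every budget $A$ and every multiplier $\Lambda$,
$$\mathbb EH(A)\le V^{\rm iid}\le\mathbb EJ(\Lambda).$$

*Proof.* Given $\mathcal E$, let $y_i$ be its average over the permutations that put $Z_i$ last, and let $A=N^{-1}\sum_iy_i$. Then $A$ is symmetric and has the same mean as $\mathcal E$ under every exchangeable law. So $\mathcal E$ is i.i.d.-valid if and only if $A$ is a budget. It is exchangeably valid if and only if $A\le a_0$ everywhere. By Jensen's inequality its value is at most $\mathbb EH(A)$.

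Conversely, let a symmetric $A\ge0$ be given. Choose a maximizer $(y_i)$ in $H(A)$ measurably in $A$ and the sorted $L_i$, and average it over ties. Then $\mathcal E=y_N$ has permutation average at most $A$ and value $\mathbb EH(A)$.

Finally, $\Lambda\,dP^N$ is a nonnegative combination of i.i.d. laws. Hence $\mathbb E[\Lambda(A-a_0)]\le0$ for every budget $A$. Take expectations in $H(A)\le J(\Lambda)+\Lambda(A-a_0)$. ∎

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-q})$ for every $q$. Write $X=\tilde O(r)$ if, for every $\eta>0$, we have $|X|\le N^\eta r$ w.o.p. Constants in $O(\cdot)$ are nonrandom.

**Lemma 6.** Let $b>0$, let $\varepsilon$ be a constant times a negative power of $N$, and let $\hat\lambda$ be a random variable. Suppose that w.o.p., for all $|s|\le\varepsilon N^{0.01}$, the function $H$ has a supergradient at $a_0+s$ equal to
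$$\hat\lambda-bs+O(\varepsilon N^{-0.05}).$$
If $A-a_0=\tilde O(\varepsilon)$ and $\Lambda-\hat\lambda=\tilde O(\varepsilon)$, then w.o.p.
$$H(A)-H(a_0)=\hat\lambda(A-a_0)-\tfrac b2(A-a_0)^2+O(\varepsilon^2N^{-0.04}),\tag{1}$$
$$J(\Lambda)-H(a_0)=\frac{(\hat\lambda-\Lambda)^2}{2b}+O(\varepsilon^2N^{-0.04}).\tag{2}$$

*Proof.* Integrating the supergradient gives the expansion (1) uniformly on the window $|s|\le\varepsilon N^{0.01}$. W.o.p. the concave function $H(a_0+s)-\Lambda s$ has a positive supergradient at the left end of the window and a negative one at the right end. Its maximum therefore lies in the window. Maximizing the quadratic gives (2). ∎

In our applications all terms in (1) and (2) have polynomially bounded second moments. By Cauchy–Schwarz we may then take expectations, with error $o(\varepsilon^2)$.

## 4. Proof of Theorem 1

Attach an independent uniform variable to each observation. This does not change the optimal sizes, because the extra variables can be averaged out of $\varphi$. Use them to break ties in the probability integral transform of $-L$. This gives scores $T_i\in[0,1]$ that are i.i.d. under every i.i.d. law. Under $P$ they are uniform, and $L_i=\ell(T_i)$ almost surely.

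Let $F_N$ be the empirical distribution function of $T_1,\dots,T_N$. Then
$$S^{\rm or}=\int_\alpha^1\ell,\qquad H(a)=-\int_a^1\ell(F_N^{-1}(u))\,du\quad(0\le a\le1).$$
For $a\ge\alpha/2$ we have $|H(a)|\le C\,F_N^{-1}(\alpha/2)^{-q}$, which has bounded second moment for large $N$. Also $H(\alpha)\le J(u)\le\alpha u$ for $u\ge0$. These bounds justify taking expectations in Lemma 6. Note that $\lambda>0$, because $\ell\ge0$ and $b>0$.

### 4.1 The conformal size

The optimal conformal set excludes $T_N$ when $T_N<W$. Here $W$ is the $j$th smallest of $T_1,\dots,T_n$, and $j$ is a random rounding of $\alpha N$ with mean $\alpha N$. The moments of the beta distribution give
$$\mathbb EW=\alpha,\qquad \operatorname{Var}W=\frac{\sigma^2}{N}+O(N^{-2}),\qquad \mathbb E(W-\alpha)^k=O(N^{-2})\quad(k=3,4).$$
Expand $S^{\rm ex}=\mathbb E\int_W^1\ell$ to third order at $\alpha$. Values of $W$ outside a fixed neighbourhood of $\alpha$ contribute an exponentially small amount, by the growth condition. This gives the first expansion.

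### 4.2 The Bahadur–Kiefer term

Put $\delta=\sigma N^{-1/2}$ and $\varepsilon=\sigma^{1/2}N^{-3/4}$. Define
$$\xi_N=\frac{\alpha-F_N(\alpha)}{\delta},\qquad B_N(t)=\frac{F_N(\alpha+\delta t)-F_N(\alpha)-\delta t}{\varepsilon},\qquad Y_N=B_N(\xi_N).$$
Then $F_N(\alpha+\delta\xi_N)=\alpha+\varepsilon Y_N$. The variable $Y_N$ is essentially the remainder in the quantile representation of Bahadur [B] and Kiefer [K]. We prove the facts about it that we need.

For $r\ge1/N$, Bernstein's inequality and a union bound over a grid give
$$\sup_{t,t'\in[0,1],\ |t-t'|\le r}|F_N(t)-F_N(t')-(t-t')|=\tilde O\big(\sqrt{r/N}\big).$$
Hence $\xi_N$ and $Y_N$ are $\tilde O(1)$. Now apply the bound with $r=N^{-0.73}$ around the point $\alpha+\delta\xi_N$. We find that w.o.p., for all $|s|\le\varepsilon N^{0.01}$,
$$F_N^{-1}(\alpha+s)=\alpha+\delta\xi_N-\varepsilon Y_N+s+O(N^{-0.85}).$$
Since $\ell(F_N^{-1}(a))$ is a supergradient of $H$ at $a$, Lemma 6 applies with
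$$\hat\lambda=\lambda-b\delta\xi_N+b\varepsilon Y_N.\tag{3}$$

Fix a grid $t_1<\dots<t_d$ containing 0, and let $I_j=(\alpha+\delta t_j,\alpha+\delta t_{j+1}]$. Let $\psi:[0,1]\to\mathbb R^d$ have coordinates
$$\frac{\alpha-1_{[0,\alpha]}}{\sigma}\qquad\text{and}\qquad\frac{1_{I_j}-|I_j|}{|I_j|^{1/2}}\quad(1\le j<d).$$
The vector $X_N=N^{-1/2}\sum_i\psi(T_i)$ consists of $\xi_N$ and the normalized increments of $B_N$ on the grid.

We have $|\psi|\le CN^{1/4}$, and the covariance matrix $\Sigma_N$ of $\psi$ tends to the identity. So every exponential moment of $X_N$ is bounded in $N$. By Lindeberg's theorem $X_N\Rightarrow X$, where $X$ is the corresponding standard normal vector built from $(\xi,B)$.

With $Y=B(\xi)$, we claim that
$$(X_N,Y_N)\Rightarrow(X,Y),\qquad \sup_N\mathbb EY_N^4<\infty.\tag{4}$$

Outside an event of exponentially small probability, $|\delta\xi_N|\le\frac12\min(\alpha,1-\alpha)$. That exceptional event is harmless, since the variables involved are polynomially bounded. Condition on a nonexceptional value of $\xi_N$, and take $t,t'$ between 0 and $\xi_N$. The number of scores between $\alpha+\delta t$ and $\alpha+\delta t'$ is then binomial, with mean $N\delta|t-t'|+O(\xi_N^2)$. A binomial variable with mean $\nu$ has fourth central moment at most $3\nu^2+\nu$. Therefore
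$$\mathbb E\big[(B_N(t)-B_N(t'))^4\mid\xi_N\big]\le C\big\{|t-t'|^2+(1+\xi_N^8)/N\big\}.$$

Taking $t=\xi_N$ and $t'=0$ gives the moment bound in (4). Next let $[\,\cdot\,]$ denote rounding towards zero to a finite grid. The continuous mapping theorem gives $(X_N,B_N([\xi_N]))\Rightarrow(X,B([\xi]))$. The last display gives
$$\limsup_N\mathbb E|Y_N-B_N([\xi_N])|^4\le C\,\mathbb E|\xi-[\xi]|^2 .$$
Refining and extending the rounding grid proves (4).

### 4.3 No i.i.d.-valid set gains more

Fix $f=c+\sum_jw_je^{G_j}$ as in the definition of $\mathcal K$. Let $G_{j,N}$ be $G_j$ with $(\xi,B)$ replaced by $(\xi_N,B_N)$. For large $N$,
$$\Lambda=(\lambda+b\varepsilon c)\exp(-b\delta\xi_N/\lambda)+b\varepsilon\sum_jw_je^{G_{j,N}}$$
is a multiplier. By (3),
$$\hat\lambda-\Lambda=b\varepsilon\Big(Y_N-c-\sum_jw_je^{G_{j,N}}\Big)+\tilde O(N^{-1}).$$
This is $\tilde O(\varepsilon)$, because all moments of $e^{G_{j,N}}$ are bounded. Lemma 5, (2) and (4) give
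$$S^{\rm ex}-S^{\rm iid}\le\tfrac12b\varepsilon^2\{\mathbb E(Y-f)^2+o(1)\}.$$
Taking the infimum over $f$,
$$S^{\rm ex}-S^{\rm iid}\le\tfrac12b\varepsilon^2(\kappa+o(1)).\tag{5}$$

### 4.4 A matching construction

We need budgets that are valid for all $R$, including laws far from $P$. For $f$ with $\mathbb Ef(X)^2<\infty$, put
$$\tilde f(\theta)=\mathbb Ef(X+\theta)=\mathbb E\big[f(X)e^{\theta\cdot X-|\theta|^2/2}\big].$$
By Cauchy–Schwarz, Gaussian $L^2$-convergence of $f$ implies locally uniform convergence of $\tilde f$ and all its derivatives.

Call $f$ *strictly feasible* if it is bounded and continuous, $\tilde f(0)=0$, and for some $\eta>0$:

- $\tilde f(\theta)\le-\eta\min(|\theta|^2,1)$ for all $\theta$;
- $f\le-\eta$ outside some ball.

Let $\chi(x)=(\sin x_1,\dots,\sin x_d)$. Then $\mathbb E\chi(X)=0$ and $\mathbb E\chi(X)X^\top=e^{-1/2}I$.

**Lemma 7.** If $\tilde f\le0$ and $\tilde f(0)=0$, then $f$ is an $L^2$-limit of strictly feasible functions.

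*Proof.* The functions $u_k=\min(f,\,k1_{|x|\le k})$ tend to $f$ in $L^2$, and $\tilde u_k\le0$. Choose a continuous, compactly supported $f_k\le k1_{|x|\le k+1}$ within $L^2$-distance $1/k$ of $u_k$.

We can also ensure that $\tilde f_k\le1/k$ everywhere. Outside a ball depending only on $k$, this follows from the pointwise bound on $f_k$. Inside that ball it holds once $f_k$ is close enough to $u_k$.

The origin maximizes $\tilde f$, so $f$ is orthogonal to $1$ and to $X$. Hence there are $a_k\to0$ and $v_k\to0$ such that $r_k=f_k-a_k-v_k\cdot\chi$ is orthogonal to $1$ and $X$. Then $\tilde r_k-\tilde f$ vanishes at 0 together with its gradient, and its Hessian tends to zero uniformly on the unit ball. Also $\sup\tilde r_k\le o(1)$. Thus
$$\tilde r_k(\theta)\le o(1)\min(|\theta|^2,1)\quad\text{for all }\theta,$$
and $r_k\le o(1)$ outside the support of $f_k$.

Let $p(x)=e^{-|x|^2/2}-2^{-d/2}$, so that $\tilde p(\theta)=2^{-d/2}(e^{-|\theta|^2/4}-1)$. If $\eta_k\downarrow0$ slowly enough, then $r_k+\eta_kp$ is strictly feasible. ∎

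**Lemma 8.** Let $f$ be strictly feasible. There are $a_N\to0$ and $v_N\to0$ such that, for large $N$, the variable $D_N=f(X_N)-a_N-v_N\cdot\chi(X_N)$ satisfies
$$\mathbb ED_N=0,\qquad\mathbb E[D_NX_N]=0,\qquad \mathbb E_RD_N\le0\ \text{ for every }R.$$

*Proof.* The two equalities form a linear system for $(a_N,v_N)$. Its matrix tends to an invertible matrix, and its right side tends to zero. So it has a solution tending to zero.

The grid cuts $[0,1]$ into $d+1$ cells, and $D_N$ depends only on the cell counts. The constant 1 and the coordinates of $\psi$ span the functions that are constant on cells. We may therefore assume that the score has density $1+\theta\cdot\psi/\sqrt N$ under $R$, for some $\theta\in\mathbb R^d$.

*Large $\theta$.* We have $\mathbb E_RX_N=\Sigma_N\theta$ and
$$\operatorname{tr}\operatorname{Cov}_RX_N\le R|\psi|^2\le C(1+|\theta|).$$
By Chebyshev's inequality, the probability that $X_N$ lies in a given ball tends to zero as $|\theta|\to\infty$, uniformly for large $N$. The variable $D_N$ is uniformly bounded, and it is at most $-\eta/2$ when $X_N$ lies outside a fixed ball. So there is an $M$, independent of $N$, such that $\mathbb E_RD_N<0$ whenever $|\theta|\ge M$.

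*Bounded $\theta$.* We have $\mathbb E_RD_N=\Psi_N(\theta)$, where $\Psi_N$ is the polynomial
$$\Psi_N(\theta)=\mathbb E\Big[D_N\prod_i\big(1+\theta\cdot\psi(T_i)/\sqrt N\big)\Big].$$
For complex $\theta$ and large $N$, the product has second absolute moment at most $e^{2|\theta|^2}$. So $(\Psi_N)$ is locally bounded on $\mathbb C^d$. For fixed real $\theta$, the product equals $\exp(\theta\cdot X_N-|\theta|^2/2+o_P(1))$. Hence $\Psi_N(\theta)\to\tilde f(\theta)$.

By Montel's theorem and the identity theorem, this convergence is locally uniform with all derivatives. The difference $\Psi_N-\tilde f$ and its gradient vanish at 0. Therefore, for large $N$ and all $|\theta|\le M$,
$$\Psi_N(\theta)\le-\eta\min(|\theta|^2,1)+o(1)|\theta|^2\le0. \qquad\blacksquare$$

By Lemma 8, $A=\alpha+\varepsilon D_N$ is a budget for large $N$. The resulting predictor is conformal prediction run at the data-dependent level $A$. The first two terms of (3) are orthogonal to $D_N$. So Lemma 5, (1) and (4) give
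$$S^{\rm ex}-S^{\rm iid}\ge b\varepsilon^2\big\{\mathbb E[f(X)Y]-\tfrac12\mathbb Ef(X)^2+o(1)\big\}\tag{6}$$
for every grid and every strictly feasible $f$.

Let $D$ be $Y$ minus its projection onto the closed convex cone $\mathcal K$. Then
$$\mathbb E[DY]=\mathbb ED^2=\kappa,\qquad \mathbb ED=0,\qquad \mathbb E[De^G]\le0\quad(G\in\mathcal G).$$
For each grid, $f(X)=\mathbb E[D\mid X]$ therefore satisfies the hypothesis of Lemma 7. Along increasing grids that exhaust the dyadic rationals, $\mathbb E[D\mid X]\to D$ in $L^2$ by martingale convergence. So the constant in (6) can be made arbitrarily close to $\kappa/2$. Together with (5) and $\varepsilon^2=\sigma N^{-3/2}$, this proves the second expansion.

### 4.5 Bounds on $\kappa$

Let $\Phi$ be the standard normal distribution function. Put
$$c^2=\int(\Phi')^2=\frac1{2\sqrt\pi},\qquad G=\frac1c\int\Phi'\,dB .$$
Then $G$ is standard normal and independent of $\xi$. Gaussian integration by parts gives
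$$\mathbb E[Y\xi G]=c^{-1}\mathbb E[\xi(\Phi(\xi)-\tfrac12)]=c.$$
The symmetry $B\mapsto-B$ gives $\mathbb EY=\mathbb E[Y\xi^2]=\mathbb E[YG^2]=0$.

*Lower bound.* Let $D_0=2-(\xi-G)^2$, which has mean zero. A Gaussian exponential tilt changes the mean of $\xi-G$ but not its variance. Hence $\mathbb E[D_0f]\le0$ for all $f\in\mathcal K$. Since $\mathbb ED_0^2=8$ and $\mathbb E[D_0Y]=2c$, Cauchy–Schwarz gives
$$\kappa\ge\frac{(2c)^2}{8}=\frac1{4\sqrt\pi}.$$

*Upper bound.* For $G'\in\mathcal G$, let $t\downarrow0$ in $(e^{tG'}-1)/t$ and in $2(\cosh tG'-1)/t^2$. This shows that $\mathcal K$ contains every element of the closure of $\mathcal G$, and its square. So
$$f=\mathbb E[Y\mid B]+\tfrac c4\{(\xi+G)^2-2\}\in\mathcal K .$$
With $\xi'$ an independent copy of $\xi$,
$$\mathbb E(Y-\mathbb E[Y\mid B])^2=\tfrac12\mathbb E|\xi-\xi'|=1/\sqrt\pi .$$
Hence $\mathbb E(Y-f)^2=1/\sqrt\pi-c^2/2=3/(4\sqrt\pi)$. This completes the proof of Theorem 1. ∎

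## 5. Proof of Theorem 2

Write $\bar f=N^{-1}\sum_if(Z_i)$. We have $\bar L\,U(a)\le H(a)\le\bar L\,U(Na)$, so $H=O(N)$ on $[1/3,2]$. Also
$$J(u)=u+\frac1N\sum_i\sup_{x\ge0}\{L_iU(x)-ux\}$$
is uniformly bounded on compact subsets of $(0,\infty)$. These bounds justify taking expectations below.

**The supergradient.** The two expansions in (R) imply $P\dot x=-m$. So $v=\dot x+m$, $g$ and $h$ are bounded and centred.

Apply Bernstein's inequality to $x_\tau-x_0-\tau\dot x$ on a $\tau$-grid of mesh $N^{-2}$, and use the Lipschitz property between grid points. W.o.p., for all $|\tau|\le N^{-0.49}$,
$$\bar x_\tau=1+m\bar g+(\bar v-m)\tau+\tfrac12m_2\tau^2+O(N^{-1.2}).\tag{7}$$
For $|s|\le N^{-0.99}$, the intermediate value theorem gives a solution $\tau(s)$ of $\bar x_\tau=1+s$ in this range. Equation (7) first yields $\tau(s)=\bar g+O(N^{-0.98})$. Substituting this back gives
$$\tau(s)=\bar g+\bar g\bar h-s/m+O(N^{-1.2}).$$
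By the definition of $x_\tau$, the number $\lambda e^{\tau(s)}$ is a supergradient of $H$ at $1+s$. So Lemma 6 applies with
$$\varepsilon=1/N,\qquad b=\lambda/m,\qquad \hat\lambda=\lambda(e^{\bar g}+\bar g\bar h).$$

**The oracle gap.** The oracle is $x_0(Z_N)$, so $V^{\rm or}=\mathbb EJ(\lambda)$. The function $\tau\mapsto J(\lambda e^\tau)$ has derivative $\lambda e^\tau(1-\bar x_\tau)$, and it equals $H(1)$ at $\tau(0)$. Integrating with (7) gives, w.o.p.,
$$J(\lambda)-H(1)=\tfrac12\lambda m\bar g^2+O(N^{-1.4}).$$
Taking expectations proves the first claim.

**Splitting the quadratic term.** If $\|g\|\|h\|=0$, put $w_\pm=0$. Otherwise put $t=(\|h\|/\|g\|)^{1/2}$ and $w_\pm=(tg\pm h/t)/\sqrt2$. Then, almost surely,
$$\bar g\bar h=\tfrac12(\bar w_+^2-\bar w_-^2),\qquad\langle w_+,w_-\rangle=0,\qquad\|w_-\|^2=\omega .$$
Let $Q=\bar w_-^2-\omega/N$. The central limit theorem, with convergence of moments, gives
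$$N^2\,\mathbb EQ^2\to2\omega^2,\qquad N^2\,\mathbb E[Q\,\bar g\bar h]\to-\omega^2.\tag{8}$$

**Upper bound.** The function $\Lambda=\lambda e^{\bar g-\omega/(2N)}\cosh\bar w_+$ is a multiplier, and it is bounded away from 0 and $\infty$. Moreover,
$$\hat\lambda-\Lambda=-\tfrac12\lambda Q+\tilde O(N^{-3/2}).$$
Lemma 5, (2) and (8) give
$$V^{\rm iid}-V^{\rm ex}\le\frac{\lambda m\omega^2}{4N^2}+o(N^{-2}).$$

**Lower bound.** Let $R_0$ be the probability measure proportional to $e^{g/N}P$, and put $w=w_--R_0w_-$. Note that $R_0w_-=O(1/N)$. Define
$$W=\frac1{N(N-1)}\sum_{i\ne j}w(Z_i)w(Z_j),\qquad A=\max\{1-\tfrac m2W,\ \tfrac12\}-N^{-3}.$$
Then $\mathbb E_RW=(Rw)^2\ge0$ for every $R$, and $W=\bar w^2+O(1/N)$ for all data.

We check that $A$ is a budget for large $N$. Fix $\eta>0$ with $4m\eta^2<1$, and use Hoeffding's inequality.

- If $|Rw|\le\eta$, the truncation at $\frac12$ requires $|\bar w|>2\eta$. This has exponentially small probability.
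- If $|Rw|>\eta$, then $W\ge0$ outside an event of exponentially small probability.

In both cases $\mathbb E_RA\le1+O(e^{-c'N})-N^{-3}\le1$ for some $c'>0$, uniformly in $R$.

Under $P^N$ the truncation is inactive w.o.p., and $W=Q+\tilde O(N^{-3/2})$. Since $e^{\bar g}P^N$ is proportional to $R_0^N$, we have $\mathbb E[We^{\bar g}]=0$ exactly. Lemma 5, (1) and (8) now give
$$V^{\rm iid}-V^{\rm ex}\ge-\frac{\lambda m}2\mathbb E[Q\,\bar g\bar h]-\frac{\lambda m}8\mathbb EQ^2+o(N^{-2})=\frac{\lambda m\omega^2}{4N^2}+o(N^{-2}).$$

For $U=\log$ we have $\lambda=m=m_2=1$, $g=L-1$ and $h=-g/2$. Thus $\omega=\|g\|^2=\operatorname{Var}_P(L)$. ∎

## 6. Proof of Theorem 3

We use the oracle, but switch it off when too many observations are nonconforming. For binary scores and integer $c$, the calibration $\max_pp\beta_c(p)$ is that of Vovk's binary predictor [V2].

**The inequalities.** By Jensen's inequality, it suffices to consider oracles $x(Z_N)$ with $0\le x\le1/\alpha$ and $Px=1$. Given the data, draw independent variables $I_i\sim\mathrm{Bernoulli}(\alpha x(Z_i))$, and let $K=I_1+\dots+I_n$. For a function $\gamma$ with values in $[0,1]$, set
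$$\mathcal E=\mathbb E\big[I_N\gamma(K)/\alpha\mid Z_1,\dots,Z_N\big]=x(Z_N)\,\mathbb E[\gamma(K)\mid Z_1,\dots,Z_n].$$
Concavity and $U(0)=0$ give $U(tx)\ge tU(x)$ for $0\le t\le1$. So the value of $\mathcal E$ is at least
$$\mathbb E\gamma(\mathrm{Bin}(n,\alpha))\int U(x)\,d\mu .$$

First take $\gamma=\gamma_{c_n}$. Then $\mathbb E_R\mathcal E=p\beta_{c_n}(p)/\alpha\le1$, where $p=\alpha Rx$. This gives the factor $\rho^{\rm iid}$.

Next take $\gamma(k)=\min\{1,\alpha N/(k+1)\}$. Under any exchangeable law, the conditional mean of $I_N\gamma(K)/\alpha$ given $\sum_{i\le N}I_i=j$ is $\min\{1,j/(\alpha N)\}$. This proves exchangeable validity and gives the factor $\rho^{\rm ex}$.

**Equality.** Take $U(x)=\min(\alpha x,1)$, a set $\Gamma$ with $P(\Gamma)=\alpha$, and $\mu=P(\cdot\mid\Gamma)$. Then $V^{\rm or}=1$. If $j$ of the $N$ points lie in $\Gamma$, then $H(1)=\min\{1,j/(\alpha N)\}$. So $V^{\rm ex}=\rho^{\rm ex}$.

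Let $p^*$ maximize $p\beta_{c_n}(p)$. Since the maximum is $\alpha$, we have $p^*\ge\alpha$. Put
$$R=p^*P(\cdot\mid\Gamma)+(1-p^*)P(\cdot\mid\Gamma^c),\qquad K=\sum_{i\le n}1_\Gamma(Z_i).$$
The likelihood ratio of $P^n\otimes\mu$ to $R^N$ vanishes when $Z_N\notin\Gamma$. Otherwise it is a nonincreasing, possibly infinite, function of $K$. Thus $1_\Gamma(Z_N)\gamma_{c_n}(K)$ is a likelihood ratio test of size exactly $\alpha$ under $R^N$. Its power is $\rho^{\rm iid}$. By the Neyman–Pearson lemma, no i.i.d.-valid test has larger power. Hence $V^{\rm iid}=\rho^{\rm iid}$.

For ordinary sets $V^{\rm or}\le1$ always. The two exact formulas for the maxima follow.

**Asymptotics.** The central limit theorem gives
$$1-\rho^{\rm ex}=\frac{\mathbb E(\alpha N-\mathrm{Bin}(N,\alpha))_+}{\alpha N}\sim\frac{\sigma}{\alpha\sqrt{2\pi n}} .$$

For integer $k$ we have $1-\beta_k(p)=\Pr(\mathrm{Bin}(n,p)\ge k)$. Cramér's moderate deviation theorem states that this is asymptotic to $1-\Phi(z)$, where $z=(k-np)/\sqrt{np(1-p)}$. This holds uniformly for $p$ in compact subsets of $(0,1)$ and $0\le z\le n^{1/7}$.

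Put $d_n=\sigma/\sqrt{n\log n}$ and fix $r>0$. Consecutive integers $k$ change $z$ by $O(n^{-1/2})$. We can therefore choose $k=k_n$ with
$$1-\beta_k(\alpha)\sim rd_n/\alpha .$$
At $p=\alpha$ the corresponding $z$ is asymptotic to $\sqrt{\log n}$. Moving to $p=\alpha+sd_n$ lowers $z$ by $s/\sqrt{\log n}+O(n^{-1/2})$. This multiplies the tail probability by $e^s(1+o(1))$. Hence, locally uniformly in $s$,
$$p\beta_k(p)=\alpha+d_n\{s-re^s+o(1)\}.$$

The function $p\beta_k(p)$ is log-concave, because $\beta_k$ is the survival function of the log-concave density $\mathrm{Beta}(k,n-k+1)$. Its local maximum near $s=-\log r$ is therefore global, and
$$\max_pp\beta_k(p)=\alpha+d_n\{-1-\log r+o(1)\}.$$
For large $n$ it follows that $k<c_n$ if $r>1/e$, and $k>c_n$ if $r<1/e$. Since $\beta_c(\alpha)$ is monotone in $c$, we conclude that $1-\rho^{\rm iid}\sim d_n/(e\alpha)$. ∎

## 7. Proof of Proposition 4

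The conformal set depends only on ranks, so its size is $S^{\rm ex}$ for every image of $(P,\mu)$. Let $\varphi$ be i.i.d.-valid. We reduce it to a rank test with Ramsey's theorem, a device used for prophet inequalities in [CDFS].

Fix $\eta>0$ and $M\ge N$. For integers $i_1<\dots<i_N$ and a permutation $\pi$, let $\varphi_\pi(i)$ be the average of $\varphi$ over $\prod_k[i_{\pi(k)},i_{\pi(k)}+1)$. Colour $i$ by the vector $(\varphi_\pi(i))_\pi$, rounded to precision $\eta$. Ramsey's theorem gives integers $a_1<\dots<a_M$ and numbers $r_\pi\in[0,1]$ such that $|\varphi_\pi(i)-r_\pi|\le\eta$ for all $N$-subsets $i$ of these integers.

Let $r$ be the test equal to $r_\pi$ on the rank pattern $\pi$, and equal to zero when there are ties. Let $\zeta$ map each cell $[(j-1)/M,j/M)$ affinely onto $[a_j,a_j+1)$. Let $\ell_M$ be the cellwise average of $\ell$.

Under both $P^N$ and $P^n\otimes(\ell_MP)$, the probability that two points share a cell is at most $N^2/M$. Under each of these laws, the means of $\varphi\circ\zeta$ and $r$ therefore differ by at most $\eta'=\eta+N^2/M$.

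In particular $\mathbb Er\le\alpha+\eta'$. Since $r$ is a rank test, $\alpha r/(\alpha+\eta')$ is exchangeably valid, so its power is at most $1-S^{\rm ex}$. The power of $\varphi\circ\zeta$ under $P^n\otimes\mu$ is thus at most
$$\frac{\alpha+\eta'}{\alpha}(1-S^{\rm ex})+\eta'+\|\ell-\ell_M\|_1 .$$
Letting $M\to\infty$ and $\eta\to0$ shows that the supremum of the expected size of $\varphi$ over the images is at least $S^{\rm ex}$. ∎
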